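\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\scrS{{\mathcal S}}
\def\scrT{{\mathcal T}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\Op{\operatorname{Op}}
\def\SL{\operatorname{SL}}
\def\Tr{\operatorname{Tr}}
\def\HS{{\operatorname{HS}}}
\def\Leb{{\operatorname{Leb}}}

\title[Quantum transport via Poisson summation]{Quantum transport in a
low-density periodic potential: the second-order limit via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Griffin and Marklof that the
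Boltzmann-Grad limit of quantum transport in a periodic potential agrees with
the linear Boltzmann equation to second order in the coupling constant. The
proof includes their error estimate and applies in every dimension $d\geq2$.
Both the limit and the error are controlled by one quadratic mean value, which
Poisson summation turns into a Riemann sum. A further elementary argument gives
their stronger theorem for a fixed Diophantine quasi-momentum, under the
original hypotheses. Neither proof uses equidistribution of homogeneous flows or
the transformation theory of theta series.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle moving through a dilute array of small scatterers is expected
to obey a kinetic equation on the scale of its mean free path. For random
scatterers this is the linear Boltzmann equation, as shown by Eng and Erd\H{o}s
\cite{EE}. For a periodic array, Griffin and Marklof \cite{GM} proved that the
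terms of order at most two in the coupling constant converge, and that their
limits agree with the same equation. They later derived all orders, and a
different limit process, from a hypothesis on lattice point statistics
\cite{GM2}. Related work concerns damped dynamics \cite{Griffin} and the
periodic weak-coupling limit \cite{GS}. The purpose of this paper is to give
short, self-contained proofs of the two theorems of \cite{GM}.

Let $d\geq2$, fix a real-valued $W\in\scrS(\RR^d)$, and write
$\e(z)=\exp(2\pi\ii z)$. The Hamiltonian with wavelength $h$, scattering radius
$r$ and coupling constant $\lambda$ is
\begin{equation}
H_{h,\lambda}=-\frac{h^2}{8\pi^2}\Delta+\lambda V,\qquad
V(x)=\sum_{m\in\ZZ^d}W(r^{-1}(x+m)).
\end{equation}
An observable $A$ evolves as $A(t)=U_{h,\lambda}(t)AU_{h,\lambda}(t)^{-1}$, where
$U_{h,\lambda}(t)=\e(-H_{h,\lambda}t/h)$. For $a\in\scrS(\RR^d\times\RR^d)$ the
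Weyl quantisation in the Boltzmann-Grad scaling is
\begin{equation}
\Op_{r,h}(a)f(x)=r^{d(d-1)/2}h^{d/2}\int_{\RR^{2d}}
a\big(\tfrac12r^{d-1}(x+x'),hy\big)\,\e((x-x')\cdot y)f(x')\dd x'\dd y .
\end{equation}
Symbols are paired by $\langle a,b\rangle=\int a\overline b$, and operators by
$\langle A,B\rangle_\HS=\Tr AB^\dagger$.

The first terms in the formal expansion of the linear Boltzmann evolution in
powers of $\lambda$ are $L_0(t)a(x,y)=a(x-ty,y)$, $L_1(t)=0$ and
\begin{equation}\label{L2}
L_2(t)a(x,y)=\int_0^t\int_{\RR^d}\Sigma_2(y,z)
\big[a(x-sy-(t-s)z,z)-a(x-ty,y)\big]\dd z\dd s ,
\end{equation}
where
\begin{equation}
\Sigma_2(y,z)=8\pi^2\,\delta(|y|^2-|z|^2)\,|\hat W(y-z)|^2,\qquad
\hat W(y)=\int_{\RR^d}W(x)\e(-x\cdot y)\dd x.
\end{equation}
The main theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{GM}}]\label{thm:all}
Fix $t>0$ and $a,b\in\scrS(\RR^d\times\RR^d)$, and put $A=\Op_{r,h}(a)$,
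$B=\Op_{r,h}(b)$. There are linear operators $A_n^{(r)}(t)$, $n=0,1,2$,
independent of $\lambda$ and $b$, with the following properties. Uniformly in
$h=r\in(0,1]$ and $\lambda>0$,
\begin{equation}
\langle A(tr^{1-d}),B\rangle_\HS
=\sum_{n=0}^2\langle A_n^{(r)}(tr^{1-d}),B\rangle_\HS\,\lambda^n
+O(r^{-3d/2}\lambda^3),
\end{equation}
and
\begin{equation}
\lim_{h=r\to0}\langle A_n^{(r)}(tr^{1-d}),B\rangle_\HS=\langle L_n(t)a,b\rangle
\qquad(n=0,1,2).
\end{equation}
\end{thm}

The second theorem concerns a single quasi-momentum $\alpha\in[0,1)^d$, selected
by the Bloch projection
\begin{equation}\label{Pi}
\Pi_\alpha f(x)=\sum_{m\in\ZZ^d}\hat f(m+\alpha)\,\e((m+\alpha)\cdot x).
\end{equation}
Let $\|\cdot\|_\ZZ$ be the distance to the nearest integer point. The vector
$\alpha$ is \emph{Diophantine of type $\kappa$} if
$\|q\alpha\|_\ZZ\geq cq^{1-\kappa}$ for some $c>0$ and all integers $q\geq1$.

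\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{thm:dio}
Let $1,\alpha_1,\ldots,\alpha_d$ be linearly independent over $\QQ$, and let
$\alpha$ be Diophantine of type $\kappa<(d-1)/(d-2)$ (of any type if $d=2$).
With the notation of Theorem \ref{thm:all}, put
$A_n^{(r,\alpha)}(t)=\Pi_\alpha A_n^{(r)}(t)$. Then, uniformly in $h=r\in(0,1]$
and $\lambda>0$,
\begin{equation}
\langle\Pi_\alpha A(tr^{1-d}),B\rangle_\HS
=\sum_{n=0}^2\langle A_n^{(r,\alpha)}(tr^{1-d}),B\rangle_\HS\,\lambda^n
+O(r^{-3d/2}\lambda^3),
\end{equation}
and
\begin{equation}
\lim_{h=r\to0}\langle A_n^{(r,\alpha)}(tr^{1-d}),B\rangle_\HS
=\langle L_n(t)a,b\rangle\qquad(n=0,1,2).
\end{equation}
\end{thm}

In \cite{GM} the error is $\sum_{n=3}^6O(r^{-nd/2}\lambda^n)$, so the statements
above contain the original ones. The proof given there writes the second-order
term as the average of a theta series along a horocycle in a quotient of
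$\SL(2,\RR)\ltimes\RR^{2d}$. It then applies the equidistribution theorems and
cusp estimates of Marklof \cite{M1,M2}, the former of which rest on Ratner's
measure classification. The error terms call for theta series on products of up
to five such quotients, and Theorem \ref{thm:all} is obtained last, by averaging
over $\alpha$.

The present proof rests on three observations. First, the second-order term is a
sum over pairs of momenta, with a phase that is linear in their midpoint. Poisson
summation in the midpoint gives its Fourier series in $\alpha$. The constant term
is a Riemann sum, and accounts for the entire limit. Second, if Duhamel's formula
is iterated in commutator form, the remainder contains three potentials and hence
only two intermediate momenta. After separation of variables it is bounded by the
same sum over pairs, so nothing of higher order has to be estimated. These two
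facts prove Theorem \ref{thm:all} without any number theory. Third, for fixed
$\alpha$ the non-constant Fourier modes are indexed by integer $d\times2$
matrices, and can be summed directly according to rank. Geometric series provide
all the cancellation that is needed, except for rank two in dimension two. That
case follows from the Cauchy-Schwarz inequality and Euclid's algorithm.

Several ingredients come from earlier work. The Bloch decomposition, the
perturbative set-up and the reduction of order two to a mean value follow
\cite{GM}, and the commutator expansion is standard. Fourier expansion in the
shift of a lattice goes back to Kendall \cite{Kendall}; Cheng, Lebowitz and Major
\cite{CLM} computed the variance of the number of lattice points in a randomly
shifted thin annulus. The mean value theorem for fixed $\alpha$ (Proposition
\ref{prop:dio}) is essentially due to Marklof \cite{M1,M2}, and to \cite{GM} for
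general test functions; we supply a different proof. The spacing argument in
Lemma \ref{lem:one} is that of \cite[Section 6]{M2}. The division of Fourier modes
into two types of $\SL(2,\ZZ)$-orbits is used by Str\"ombergsson and Vishe
\cite{SV}, who obtain an effective pair correlation theorem for $d=2$ by methods
of analytic number theory, and thus without Ratner's theorem. Finally, Lemma
\ref{lem:cancel} is modelled on K\'atai's proof \cite{Katai} of Daboussi's theorem
on multiplicative functions.

Sections \ref{sec:mom} and \ref{sec:duh} set up the expansion, and Section
\ref{sec:01} evaluates its first two terms. The mean value theorem of Section
\ref{sec:mean} is applied to order two in Section \ref{sec:two} and to the
remainder in Section \ref{sec:err}, which ends with the proof of Theorem
\ref{thm:all}. Sections \ref{sec:cancel} and \ref{sec:dio} are needed only for
Theorem \ref{thm:dio}.

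\section{Momentum representation and Bloch projections}\label{sec:mom}

From now on $h=r\in(0,1]$, and we set
\begin{equation}
\eps=r^d,\qquad E(y)=\tfrac12|y|^2,\qquad \Lambda_\alpha=r(\ZZ^d+\alpha),\qquad
\langle y\rangle=(1+|y|^2)^{1/2}.
\end{equation}
Constants implied by $O$, $\ll$ and $\asymp$ may depend on fixed data such as
$d,W,t,a,b$. They never depend on $r$ or $\lambda$, and estimates involving a
variable $\alpha$ are uniform in it. We will often use
\begin{equation}\label{count}
\eps\sum_{y\in\Lambda_\alpha}\langle y\rangle^{-d-1}\ll1 .
\end{equation}

We conjugate all operators by the unitary map $f\mapsto r^{-d/2}\hat f(\cdot/r)$,
and denote an operator and its kernel by the same letter. If $\tilde a(\eta,y)$
is the Fourier transform of $a(x,y)$ in $x$, then
\begin{equation}\label{kernel}
\Op_{r,r}(a)(y,y')=\eps^{-d/2}\,
\tilde a\Big(\frac{y-y'}{\eps},\frac{y+y'}2\Big).
\end{equation}
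The Fourier coefficients of $V$ are $\eps\hat W(rk)$, $k\in\ZZ^d$. Hence
\begin{equation}
U_\lambda(s):=U_{r,\lambda}(sr^{1-d})=\e\big(-s(\eps^{-1}E+\lambda K)\big),\qquad
Kf(y)=\sum_{z\in y+r\ZZ^d}\hat W(y-z)f(z).
\end{equation}
The operator $K(s)=U_0(s)KU_0(-s)$ has the same form as $K$, with $\hat W(y-z)$
replaced by
\begin{equation}
K_s(y,z)=\hat W(y-z)\,\e\big(s(E(z)-E(y))/\eps\big).
\end{equation}
Since $E(y)-E(y')=(y-y')\cdot\frac12(y+y')$, formula \eqref{kernel} gives
\begin{equation}
A_0:=U_0(t)AU_0(-t)=\Op_{r,r}(a_t),\qquad a_t=L_0(t)a.
\end{equation}

By \eqref{Pi}, $\Pi_\alpha$ is now multiplication by
$\eps\sum_{y\in\Lambda_\alpha}\delta_y$. For operators with continuous kernels the
pairing in Theorem \ref{thm:dio} is therefore
\begin{equation}\label{pairing}
\langle X,Y\rangle_\alpha:=\langle\Pi_\alpha X,Y\rangle_\HS
=\eps\sum_{y\in\Lambda_\alpha}\int_{\RR^d}X(y,y')\overline{Y(y,y')}\dd y' .
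\end{equation}
We write $\|X\|_\alpha^2=\langle X,X\rangle_\alpha$. By \eqref{count} and
\eqref{kernel} we have $\|B\|_\alpha\ll1$. To treat both theorems together, let
$\nu$ be a Borel probability measure on $[0,1)^d$ and put
$\langle X,Y\rangle_\nu=\int\langle X,Y\rangle_\alpha\dd\nu(\alpha)$. Lebesgue
measure gives $\langle X,Y\rangle_\HS$, and the point mass at $\alpha$ gives
\eqref{pairing}.

\section{Duhamel's principle}\label{sec:duh}

For $s=(s_1,\ldots,s_n)\in[0,t]^n$ and $0\leq j\leq n\leq3$ define
\begin{align}
C_n(s)&=[K(s_n),\cdots[K(s_2),[K(s_1),A_0]]\cdots],\\
X_{j,n}(s)&=K(s_1)\cdots K(s_j)\,A_0\,K(s_{j+1})\cdots K(s_n).
\end{align}
The operators in Theorem \ref{thm:all} are $A_n^{(r)}(tr^{1-d})=A_n$, with $A_0$
as above and
\begin{equation}\label{An}
A_n=(-2\pi\ii)^n\int_{t>s_1>\cdots>s_n>0}C_n(s)\dd s\qquad(n=1,2).
\end{equation}

\begin{lem}\label{lem:duh}
We have
\begin{equation}
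\Big|\Big\langle A(tr^{1-d})-\sum_{n=0}^2\lambda^nA_n,B\Big\rangle_\alpha\Big|
\ll\lambda^3\sum_{j=0}^3\int_{[0,t]^3}\|X_{j,3}(s)\|_\alpha\dd s .
\end{equation}
\end{lem}

\begin{proof}
The unitary operator $R(s)=U_\lambda(s)U_0(-s)$ solves
$R'(s)=-2\pi\ii\lambda R(s)K(s)$ with $R(0)=I$. Thus, for bounded $X$,
\[
R(s)XR(s)^\dagger=X-2\pi\ii\lambda\int_0^sR(s')[K(s'),X]R(s')^\dagger\dd s'.
\]
Applying this three times to $A(tr^{1-d})=R(t)A_0R(t)^\dagger$, we obtain
\begin{equation}\label{duh}
A(tr^{1-d})-\sum_{n=0}^2\lambda^nA_n
=(-2\pi\ii\lambda)^3\int_{t>s_1>s_2>s_3>0}R(s_3)C_3(s)R(s_3)^\dagger\dd s .
\end{equation}

For fixed $r$ we have $\sum_k|\hat W(rk)|<\infty$. The Dyson series therefore gives
$R(s)f(y)=\sum_{k\in\ZZ^d}c_k(s,y)f(y-rk)$ with $c_k$ continuous and
$\sum_k\sup_{[0,t]\times\RR^d}|c_k|<\infty$. So all kernels in \eqref{duh} are
continuous, and \eqref{duh} holds pointwise. Moreover $R(s)$ acts on each
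$\ell^2(\Lambda_\alpha)$. It is unitary there, because it solves the same
differential equation and $K(s)$ is bounded and self-adjoint on
$\ell^2(\Lambda_\alpha)$. By \eqref{pairing}, left multiplication by $R(s)$
preserves $\|\cdot\|_\alpha$. So does right multiplication by $R(s)^\dagger$, which
is unitary on $L^2(\RR^d)$.

Now pair \eqref{duh} with $B$ and use the Cauchy-Schwarz inequality. The lemma
follows because $C_3(s)$ is a signed sum of eight operators $X_{j,3}$ with
permuted arguments.
\end{proof}

The kernels of the $X_{j,n}$ are built from a slowly varying amplitude and a
rapidly oscillating phase,
\begin{align}
G_{j,n}(y_0,\ldots,y_n,\eta)&=\tilde a_t(\eta,y_j-\tfrac12\eps\eta)
\prod_{i=1}^n\hat W(y_{i-1}-y_i)\prod_{i=j+1}^n\e\big(s_i\,\eta\cdot(y_{i-1}-y_i)\big),\\
P_n(y_0,\ldots,y_n)&=\prod_{i=1}^n\e\big(s_i(E(y_i)-E(y_{i-1}))/\eps\big).
\end{align}
As $r$ and $s$ vary, $G_{j,n}$ \emph{stays in a bounded subset of Schwartz space}.
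Indeed, the arguments of $\tilde a_t$ and of the factors $\hat W$ arise from
$(y_0,\ldots,y_n,\eta)$ by a linear map which is uniformly bounded together with
its inverse, and the derivatives of the last product grow polynomially.

\begin{lem}\label{lem:ker}
For $y_0\in\Lambda_\alpha$ and $y'\in\RR^d$,
\begin{equation}\label{Xker}
X_{j,n}(s)(y_0,y')=\eps^{-d/2}\sum_{y_1,\ldots,y_n\in\Lambda_\alpha}
G_{j,n}\Big(y_0,\ldots,y_n,\frac{y_n-y'}\eps\Big)P_n(y_0,\ldots,y_n).
\end{equation}
Furthermore, uniformly in $s$,
\begin{equation}\label{Xpair}
\langle X_{j,n}(s),B\rangle_\alpha
=\eps\sum_{\substack{y_0,\ldots,y_n\in\Lambda_\alpha\\ y_n=y_0}}P_n
\int_{\RR^d}G_{j,n}\;\overline{\tilde b(\eta,y_0-\tfrac12\eps\eta)}\dd\eta+O(r).
\end{equation}
\end{lem}

\begin{proof}
The kernel is the sum of
\[
\prod_{i\leq j}K_{s_i}(y_{i-1},y_i)\;A_0(y_j,z_j)\prod_{i>j}K_{s_i}(z_{i-1},z_i)
\]
over $y_1,\ldots,y_j\in\Lambda_\alpha$ and $z_j,\ldots,z_{n-1}\in y'+r\ZZ^d$, with
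$z_n=y'$. Put $\eps\eta=y_j-z_j$, and use $y_i=z_i+\eps\eta\in\Lambda_\alpha$,
$j<i\leq n$, as summation variables in place of the $z_i$. Then
$\eps\eta=y_n-y'$, and \eqref{Xker} follows from \eqref{kernel} and the identity
\[
K_s(y-\eps\eta,z-\eps\eta)=K_s(y,z)\,\e(s\,\eta\cdot(y-z)).
\]

Insert \eqref{Xker} in \eqref{pairing} and substitute $y'=y_n-\eps\eta$. The
Jacobian cancels the two factors $\eps^{-d/2}$, and the first argument of
$\tilde b$ becomes $\eta+(y_0-y_n)/\eps$. If $y_n\neq y_0$, then either this vector
or $\eta$ has length at least $\frac12r^{1-d}\geq\frac12r^{-1}$. In that case the
integrand is $O_N(r^N\langle\eta\rangle^{-N}\prod_i\langle y_i\rangle^{-N})$ for
every $N$. By \eqref{count} these terms contribute $O(r)$.
\end{proof}

\section{Orders zero and one}\label{sec:01}

\begin{lem}\label{lem:01}
For $n=0,1$ we have $\langle A_n,B\rangle_\alpha\to\langle L_n(t)a,b\rangle$ as
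$r\to0$, uniformly in $\alpha$.
\end{lem}

\begin{proof}
For $n=0$ the main term in \eqref{Xpair} is
\[
\eps\sum_{y\in\Lambda_\alpha}\int_{\RR^d}
\big(\tilde a_t\,\overline{\tilde b}\,\big)(\eta,y-\tfrac12\eps\eta)\dd\eta .
\]
This is a Riemann sum of mesh $r$ for
$\langle\tilde a_t,\tilde b\rangle=\langle a_t,b\rangle$, and its summand is bounded
in $\scrS(\RR^d)$. For $n=1$ we have $C_1=X_{1,1}-X_{0,1}$. The two main terms
cancel, since $G_{1,1}=G_{0,1}$ when $y_1=y_0$.
\end{proof}

\section{A mean value theorem}\label{sec:mean}

Let $\scrT_t$ be the space of functions $F(y,z,u)$ which vanish for $|u|\geq t$ and
for which $u\mapsto F(\cdot,\cdot,u)$ is continuous from $\RR$ to
$\scrS(\RR^{2d})$. It carries the norms
\[
\|F\|_N=\max_{|\beta|\leq N}\,\sup_{y,z,u}\,
\langle y\rangle^N\langle z\rangle^N|\partial_{y,z}^\beta F(y,z,u)|.
\]
For $F\in\scrT_t$ define
\begin{align}
Q_r^\alpha(F)&=\eps\int_\RR\sum_{y,z\in\Lambda_\alpha}F(y,z,u)\,
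\e\big(u(E(z)-E(y))/\eps\big)\dd u,\\
Q(F)&=\int_{\RR^{2d}}F(y,z,0)\,\delta(E(z)-E(y))\dd y\dd z
+\int_\RR\int_{\RR^d}F(y,y,u)\dd y\dd u,\label{Q}
\end{align}
and put $Q_r^\nu=\int Q_r^\alpha\dd\nu(\alpha)$. We call $\nu$ \emph{admissible} if
for every $t>0$ there are $C$ and $N$ such that, for all $F\in\scrT_t$,
\begin{equation}\label{adm}
\sup_{0<r\leq1}|Q_r^\nu(F)|\leq C\|F\|_N
\qquad\text{and}\qquad\lim_{r\to0}Q_r^\nu(F)=Q(F).
\end{equation}
Nothing else about $\nu$ will be used in Sections \ref{sec:two} and \ref{sec:err}.

Consider the partial Fourier transform
\begin{equation}
\Phi(\xi,\zeta,u)=\int_{\RR^d}F(w-\tfrac12\xi,w+\tfrac12\xi,u)\,\e(-\zeta\cdot w)\dd w .
\end{equation}
The map $F\mapsto\Phi$ is a linear homeomorphism of $\scrT_t$.

\begin{lem}\label{lem:poisson}
The function $\alpha\mapsto Q_r^\alpha(F)$ has the absolutely convergent Fourier
series
\begin{equation}\label{fourier}
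Q_r^\alpha(F)=\sum_{k,\ell\in\ZZ^d}(-1)^{k\cdot\ell}\,\e(\ell\cdot\alpha)
\int_\RR\Phi(rk,\;r^{-1}\ell-r^{1-d}uk,\;u)\dd u .
\end{equation}
\end{lem}

\begin{proof}
Fix $z-y=rk$. The midpoint $w=\frac12(y+z)$ runs through
$r(\ZZ^d+\alpha+\frac12k)$, and the phase equals $\e(r^{1-d}u\,k\cdot w)$. Now apply
Poisson summation in the form
\[
\eps\sum_{w\in r(\ZZ^d+c)}f(w)=\sum_{\ell\in\ZZ^d}\e(\ell\cdot c)\hat f(\ell/r).
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:leb}
Lebesgue measure is admissible.
\end{prop}

\begin{proof}
Integration over $\alpha$ leaves the terms $\ell=0$ in \eqref{fourier}.
Substituting $u=\eps s$ in those with $k\neq0$, we find
\begin{equation}\label{leb}
Q_r^\Leb(F)=\eps\sum_{k\neq0}J_\eps(rk)+\int_\RR\Phi(0,0,u)\dd u,\qquad
J_\eps(\xi)=\int_\RR\Phi(\xi,-s\xi,\eps s)\dd s .
\end{equation}
The second term is the second term of \eqref{Q}. The function $J_\eps(\xi)$ is
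jointly continuous in $\eps\in[0,1]$ and $\xi\neq0$, and for suitable $N$
\[
J_\eps(\xi)\ll\|F\|_N\,|\xi|^{-1}\langle\xi\rangle^{-d}.
\]
This majorant is integrable because $d\geq2$. The sum in \eqref{leb} is the
integral of the step function which equals $J_\eps(rk)$ on the cube of side $r$
centred at $rk\neq0$, and vanishes on the central cube. Up to a constant, this step
function has the same majorant. The bound in \eqref{adm} follows, and by dominated
convergence the sum tends to $\int J_0(\xi)\dd\xi$. By Fourier inversion along the
line $\RR\xi$,
\[
J_0(\xi)=\int_{\RR^d}F(w-\tfrac12\xi,w+\tfrac12\xi,0)\,\delta(\xi\cdot w)\dd w .
\]
Its integral over $\xi$ is the first term of \eqref{Q}.
\end{proof}

\section{Order two}\label{sec:two}

\begin{prop}\label{prop:two}
If $\nu$ is admissible, then
$\langle A_2,B\rangle_\nu\to\langle L_2(t)a,b\rangle$ as $r\to0$.
\end{prop}

\begin{proof}
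Expanding the commutator in \eqref{An} and relabelling the times gives
\[
A_2=4\pi^2\int_{[0,t]^2}\big(X_{1,2}(s)-\mathbf 1_{s_1<s_2}X_{2,2}(s)
-\mathbf 1_{s_1>s_2}X_{0,2}(s)\big)\dd s .
\]
Apply \eqref{Xpair} with $y_0=y_2=y$, $y_1=z$ and $u=s_1-s_2$. Then
$P_2=\e(u(E(z)-E(y))/\eps)$, and so
\[
\langle A_2,B\rangle_\nu=Q_r^\nu(F_\eps)+O(r),
\]
where, with $I_u=[0,t]\cap[-u,t-u]$ and $u_+=\max(u,0)$,
\begin{multline}
F_\eps(y,z,u)=4\pi^2|\hat W(y-z)|^2\int_{I_u}\int_{\RR^d}
\Big[\tilde a_t(\eta,z-\tfrac12\eps\eta)\,\e(s_2\,\eta\cdot(z-y))\\
-\tilde a_t(\eta,y-\tfrac12\eps\eta)\,\e(u_+\eta\cdot(y-z))\Big]\,
\overline{\tilde b(\eta,y-\tfrac12\eps\eta)}\dd\eta\dd s_2 .
\end{multline}
We have $F_\eps\in\scrT_t$, and $F_\eps\to F_0$ in every norm as $\eps\to0$. The two
parts of \eqref{adm} thus give $Q_r^\nu(F_\eps)\to Q(F_0)$.

Since $F_0(y,y,u)=0$, only the first term of \eqref{Q} contributes. By Plancherel's
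theorem in $\eta$,
\[
F_0(y,z,0)=4\pi^2|\hat W(y-z)|^2\int_0^t\int_{\RR^d}
\big[a_t(x+s(z-y),z)-a_t(x,y)\big]\overline{b(x,y)}\dd x\dd s .
\]
Finally $a_t(x+s(z-y),z)=a(x-sy-(t-s)z,z)$ and
$\delta(E(z)-E(y))=2\delta(|y|^2-|z|^2)$. Comparison with \eqref{L2} shows that
$Q(F_0)=\langle L_2(t)a,b\rangle$.
\end{proof}

\section{Error terms}\label{sec:err}

We separate variables with the Hermite functions $h_m$, $m\in\ZZ_{\geq0}^d$, which
form a real orthonormal basis of $L^2(\RR^d)$. Two standard facts are needed
\cite[Appendix to V.3]{RS}: every Schwartz seminorm of $h_m$ grows at most
polynomially in $m$, and for every $N$ the expression
$\sup_m\langle m\rangle^N|\int fh_m|$ is a continuous seminorm on $\scrS(\RR^d)$.

\begin{prop}\label{prop:err}
If $\nu$ is admissible, then for $0\leq j\leq3$
\begin{equation}
\int\int_{[0,t]^3}\|X_{j,3}(s)\|_\alpha\dd s\dd\nu(\alpha)\ll_\nu\eps^{-3/2}=r^{-3d/2}.
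\end{equation}
\end{prop}

\begin{proof}
Put $\theta_m(u)=\sum_{y\in\Lambda_\alpha}h_m(y)\,\e(uE(y)/\eps)$. Choose a continuous
$w\geq0$ of compact support with $w=1$ on $[-t,t]$. For
$F(y,z,u)=h_m(y)h_m(z)w(u)$ we have
$Q_r^\alpha(F)=\eps\int|\theta_m(u)|^2w(u)\dd u$. By \eqref{adm}, the $\nu$-average
of this is bounded by a fixed polynomial in $\langle m\rangle$. Hence, for
sufficiently large $N>d$,
\begin{equation}\label{Psi}
\Psi_\alpha(u):=\eps\sum_m\langle m\rangle^{-N}|\theta_m(u)|^2
\qquad\text{satisfies}\qquad
\int\int_{-t}^t\Psi_\alpha(u)\dd u\dd\nu(\alpha)\ll_\nu1 .
\end{equation}

Since $G_{j,3}$ is bounded in Schwartz space, its expansion in $y_1$ and $y_2$ reads
\[
G_{j,3}=\sum_{m,m'}c_{m,m'}(y_0,y_3,\eta)\,h_m(y_1)h_{m'}(y_2),\qquad
c_{m,m'}\ll\big(\langle m\rangle\langle m'\rangle\langle y_0\rangle
\langle y_3\rangle\langle\eta\rangle\big)^{-N},
\]
uniformly in $r$ and $s$. Insert this in \eqref{Xker}. There $\eta=(y_3-y')/\eps$
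does not depend on $y_1$ or $y_2$, so the sums over these two variables produce the
factor $\theta_m(s_1-s_2)\theta_{m'}(s_2-s_3)$. Its modulus is at most
$|\theta_m(s_1-s_2)|^2+|\theta_{m'}(s_2-s_3)|^2$. Therefore
\begin{equation}\label{pointwise}
|X_{j,3}(s)(y_0,y')|\ll\eps^{-1}\big(\Psi_\alpha(s_1-s_2)+\Psi_\alpha(s_2-s_3)\big)\,Y(y_0,y'),
\end{equation}
where
\[
Y(y_0,y')=\eps^{-d/2}\langle y_0\rangle^{-N}\sum_{y_3\in\Lambda_\alpha}
\langle y_3\rangle^{-N}\Big\langle\frac{y_3-y'}\eps\Big\rangle^{-N}.
\]
As $r\geq\eps$, we have $\sum_{y_3}\langle(y_3-y')/\eps\rangle^{-N}\ll1$. The
Cauchy-Schwarz inequality in $y_3$, integration over $y'$ and \eqref{count} give
\[
\|Y\|_\alpha^2\ll\eps\sum_{y_0,y_3\in\Lambda_\alpha}
\langle y_0\rangle^{-2N}\langle y_3\rangle^{-2N}\ll\eps^{-1}.
\]
The proposition now follows from \eqref{pointwise} and \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
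Let $\nu$ be Lebesgue measure, which is admissible by Proposition \ref{prop:leb}.
Lemma \ref{lem:duh} and Proposition \ref{prop:err} give the error estimate. Lemma
\ref{lem:01} and Proposition \ref{prop:two} give the three limits.
\end{proof}

\section{Cancellation of linear phases}\label{sec:cancel}

Let $\Gamma=\SL(2,\ZZ)$, and let $\Gamma(2)$ be the subgroup of matrices congruent
to the identity modulo $2$. The next lemma will be used only when $d=2$.

\begin{lem}\label{lem:cancel}
Let $\beta\in\RR^2$ with $1,\beta_1,\beta_2$ linearly independent over $\QQ$. Let
$\chi:\ZZ^2\to\CC$ be bounded, and assume that $\chi(\gamma n)-\chi(n)\to0$ as
$|n|\to\infty$ for each $\gamma\in\Gamma(2)$. Then, for every $f\in C_c(\RR^2)$,
\begin{equation}
Z_r(f):=r^2\sum_{n\in\ZZ^2}\chi(n)\,\e(\beta\cdot n)f(rn)\to0\qquad(r\to0).
\end{equation}
\end{lem}

\begin{proof}
We may assume $|\chi|\leq1$. Fix $\omega\in C_c(\RR^2)$ with $\omega\geq0$,
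$\omega(0)>0$ and $\int\omega=1$. For a finite set $\Omega\subset\Gamma(2)$ put
\[
D(v)=\sum_{\gamma\in\Omega}\omega(\gamma^{-1}v),\qquad g=\frac f{1+D},
\]
so that $f=g+Dg$. Clearly $\limsup|Z_r(g)|\leq\int|g|$. In the $\gamma$-th term of
$Z_r(Dg)$ replace $n$ by $\gamma n$. The hypothesis on $\chi$ gives
\[
Z_r(Dg)=r^2\sum_n\chi(n)\,\omega(rn)\sum_{\gamma\in\Omega}
\e(\beta\cdot\gamma n)\,g(r\gamma n)+o(1).
\]
Apply the Cauchy-Schwarz inequality in $n$ with weight $r^2\omega(rn)$, and expand
the square. A term with $\gamma\neq\gamma'$ has the form
$r^2\sum_n\e(\vartheta\cdot n)H(rn)$, with $H\in C_c(\RR^2)$ and
$\vartheta=(\gamma-\gamma')^{\mathrm t}\beta\notin\ZZ^2$. It tends to zero: shifting
$n$ by a suitable unit vector multiplies it by a constant other than $1$, up to an
error $o(1)$. The terms $\gamma=\gamma'$ are Riemann sums. Thus
\[
\limsup_{r\to0}|Z_r(Dg)|^2\leq\sum_{\gamma\in\Omega}\int\omega(v)|g(\gamma v)|^2\dd v
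=\int D|g|^2,
\]
and consequently
\begin{equation}\label{Z}
\limsup_{r\to0}|Z_r(f)|\leq\int\frac{|f|}{1+D}+\bigg(\int\frac{|f|^2}{1+D}\bigg)^{1/2}.
\end{equation}

If $v$ has irrational slope, Euclid's algorithm applied to its two coordinates
produces distinct $\gamma_i\in\Gamma$ with $\gamma_iv\to0$. Infinitely many
$\gamma_i$ agree modulo $2$. Multiplying these on the left by the inverse of one of
them, we may assume $\gamma_i\in\Gamma(2)$. Hence $D\to\infty$ almost everywhere as
$\Omega$ increases to $\Gamma(2)$, and the right hand side of \eqref{Z} tends to zero
by dominated convergence.
\end{proof}

\section{Fixed \texorpdfstring{$\alpha$}{alpha}}\label{sec:dio}

In this section $\alpha$ satisfies the hypotheses of Theorem \ref{thm:dio}, and
constants may depend on it. Put $\sigma=1/(\kappa-1)$. Increasing $\kappa$ if
necessary, we have
\begin{equation}\label{dio}
d-2<\sigma<d,\qquad\|p\alpha\|_\ZZ\gg|p|^{-1/\sigma}\quad(p\in\ZZ\setminus\{0\}).
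\end{equation}

\begin{prop}\label{prop:dio}
The point mass at $\alpha$ is admissible.
\end{prop}

Regard $(k,\ell)$ as a $d\times2$ matrix. The integrand in \eqref{fourier} is then
$\Phi((k,\ell)g_u,u)$, where
\begin{equation}
g_u=\begin{pmatrix}r&-uT/r\\0&1/r\end{pmatrix}\in\SL(2,\RR),\qquad T=r^{2-d}\geq1 .
\end{equation}
We split the terms with $\ell\neq0$ as
\begin{equation}
Q_r^\alpha(F)-Q_r^\Leb(F)=S_0+S_1+S_2 .
\end{equation}
Here $S_0$ collects the terms with $k=0$, $S_1$ the other terms of rank one, and
$S_2$ the terms of rank two. By Proposition \ref{prop:leb}, it suffices to show that
each $S_i$ is $O(\|F\|_N)$ and tends to zero.

For the bounds we normalise $\|F\|_N\leq1$, with $N$ large in terms of $d$. Once a
bound is proved, the limit need only be checked on the dense subspace where
$\Phi\in C_c^\infty(\RR^{2d}\times(-t,t))$. Since
$S_0\ll\sum_{\ell\neq0}|\ell/r|^{-d-1}\ll r$, Proposition \ref{prop:dio} follows from
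the next two lemmas.

\subsection{Rank one}

\begin{lem}\label{lem:one}
We have $S_1\ll\|F\|_N$, and $S_1\to0$ as $r\to0$.
\end{lem}

\begin{proof}
Each pair in $S_1$ is uniquely of the form $(k,\ell)=(qv,pv)$, with
$v\in\ZZ^d\setminus\{0\}$ and coprime integers $q\geq1$, $p\neq0$. Its coefficient
in \eqref{fourier} is $\e(p\,v\cdot\alpha_q)$, where
$\alpha_q=\alpha+\frac q2(1,\ldots,1)$. Put $x=(x_1,x_2)=(rq,(p-uTq)/r)$ and
integrate over $x_2$ in place of $u$. This gives
$S_1=r\sum_{q\geq1}\int_\RR I_q(x)\dd x_2$, with
\begin{equation}
I_q(x)=\frac1{Tq}\sum_{\substack{p\neq0\\ \gcd(p,q)=1}}\sum_{v\neq0}
\e(p\,v\cdot\alpha_q)\,\Phi\Big(x_1v,x_2v,\frac{p-rx_2}{Tq}\Big).
\end{equation}
Only the $O(Tq)$ integers $p$ with $|p-rx_2|\leq tTq$ contribute. We claim that
\begin{equation}\label{major}
I_q(x)\ll\rho(x):=\min\big(|x|^{\sigma-d},|x|^{-d-1}\big).
\end{equation}

For $|x|\geq1$ this follows from the decay of $\Phi$. Let $|x|\leq1$, so that
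$|p|\leq P:=(t+1)Tq$. The functions $w\mapsto\Phi(x_1w/|x|,x_2w/|x|,u)$ are bounded
in $\scrS(\RR^d)$, and $\|p\alpha_q\|_\ZZ\geq\frac12\|2p\alpha\|_\ZZ$. Restoring the
term $v=0$ and applying Poisson summation, we see that the sum over $v$ is
\[
\ll1+|x|^{-d}\big(1+\|2p\alpha\|_\ZZ/|x|\big)^{-d-1}.
\]
By \eqref{dio}, distinct integers $p$ with $\|2p\alpha\|_\ZZ\leq\delta$ are
$\gg\delta^{-\sigma}$ apart. Since $0$ is one of them, the number with
$0<|p|\leq P$ is $O(P\delta^\sigma)$, for every $\delta>0$. Taking $\delta=2^i|x|$,
we obtain
\[
I_q(x)\ll1+|x|^{-d}\sum_{i\geq0}2^{-i(d+1)}(2^i|x|)^\sigma\ll|x|^{\sigma-d},
\]
which proves \eqref{major}.

The function $\rho$ decreases with $|x|$, and it is integrable on $\RR^2$ because
$\sigma>d-2$. Comparing the sum over $q$ with an integral gives
$S_1\ll\int\rho\ll1$. For the same reason the terms with $rq\leq\delta$ contribute
$O(\int_{0<x_1\leq\delta}\rho)$, which tends to zero with $\delta$.

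It remains to show that the terms with $rq>\delta$ tend to zero, for fixed $\delta$
and $\Phi\in C_c^\infty$. Now $x$ is bounded and only finitely many $v$ occur, so we
may fix $v$. Remove the coprimality condition by the M\"obius identity
$\mathbf 1_{\gcd(p,q)=1}=\sum_{c\mid p,\;c\mid q}\mu(c)$. The $c$-th term involves
$O(1/(rc))$ values of $q$, each with $O(Tq/c)$ values of $p$. It is therefore
$O(c^{-2})$ uniformly in $r$, and we may also fix $c$. Since
$\e(c\,v\cdot\alpha_q)=\pm\e(c\,v\cdot\alpha)\neq1$, summation by parts shows that
the sum over $p\in c\ZZ\setminus\{0\}$ is $O_{c,v}(1)$. The $c$-th term is thus
\[
\ll_{c,v}r\sum_{\delta/r<q\ll1/r}\frac1{Tq}\ll_\delta r .\qedhere
\]
\end{proof}

\subsection{Rank two}

\begin{lem}\label{lem:two}
We have $S_2\ll\|F\|_N$, and $S_2\to0$ as $r\to0$.
\end{lem}

\begin{proof}
Let $g\in\SL(2,\RR)$ and $R\geq1$. If the points of the lattice $\ZZ^2g$ in the disc
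of radius $R$ about $0$ are not collinear, there are at most $2\pi R^2+2$ of them, by
Pick's formula for their convex hull. Considering rows, we see that only $O(R^{2d})$
integer $d\times2$ matrices $M$ of rank two satisfy $|Mg|\leq R$. Hence
\begin{equation}
\sum_{\operatorname{rank}M=2}|\Phi(Mg,u)|\ll1
\end{equation}
uniformly in $g$ and $u$. This proves the bound. It also shows that the range
$|u|\leq\delta$ contributes $O(\delta)$. For the limit we may therefore assume that
$\Phi\in C_c^\infty$ vanishes near $u=0$.

The $2\times2$ minors of $M$ and $Mg_u$ agree, so only matrices with bounded minors
contribute. These lie in finitely many orbits $M\Gamma$: column operations bring two
independent rows to a reduced triangular form with bounded entries, and Cramer's
rule then bounds the other rows. Fix one such $M$, and denote the columns of
$\gamma\in\Gamma$ by $m$ and $n$. The orbit contributes
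\begin{equation}\label{SM}
S_M=\sum_{\gamma=(m,n)\in\Gamma}\iota(\gamma)\,\e(\beta\cdot n)\int_\RR\psi(\gamma g_u,u)\dd u,
\qquad\gamma g_u=\Big(rm,\frac{n-uTm}r\Big),
\end{equation}
where
\[
\beta=M^{\mathrm t}\alpha,\qquad\iota(\gamma)=(-1)^{Mm\cdot Mn},\qquad
\psi(g,u)=\Phi(Mg,u).
\]
The sign $\iota(\gamma)$ depends only on $\gamma$ modulo $2$. As $M$ is injective,
the numbers $1,\beta_1,\beta_2$ are linearly independent over $\QQ$, and $\psi$ is
smooth with compact support in $\RR^{2\times2}\times(\RR\setminus\{0\})$. We must
show that $S_M\to0$.

\medskip\noindent\emph{The case $d\geq3$.}
Since $\det(\gamma g_u)=1$, only primitive $m$ with $|m|\asymp1/r$ contribute. Fix
such an $m$. The possible second columns are $n=n_0+jm$, $j\in\ZZ$. After the
substitution $u\mapsto u+j/T$, their total contribution has modulus
\[
\bigg|\int_\RR\sum_{j\in\ZZ}\big(\pm\e(\beta\cdot m)\big)^j\,
\psi\big((m,n_0)g_u,\,u+j/T\big)\dd u\bigg|,
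\]
with sign $(-1)^{|Mm|^2}$. The integrand vanishes unless $|n_0-uTm|\ll r$, which
confines $u$ to an interval of length $O(r^2/T)$. The sum over $j$ has $O(T)$
non-zero terms, and by summation by parts it is also $O(1/\|2\beta\cdot m\|_\ZZ)$.
Hence
\[
S_M\ll r^2\sum_{0<|m|\ll1/r}\min\Big(1,\frac1{T\|2\beta\cdot m\|_\ZZ}\Big).
\]
This tends to zero, because $T\to\infty$ and, by Weyl's theorem, the irrational
linear form $2\beta\cdot m$ is equidistributed modulo one.

\medskip\noindent\emph{The case $d=2$.}
Now $T=1$. For $v\in\RR^2\setminus\{0\}$ put $v^*=(-v_2,v_1)/|v|^2$. The condition
$\det(m,n)=1$ says that
\begin{equation}\label{tau}
m=\tau n-n^*,\qquad\tau=\tau(\gamma)=m\cdot n/|n|^2 .
\end{equation}
For a given primitive $n$, the number $\tau$ runs once through a coset of $\ZZ$. In
particular only $O(r^{-2})$ matrices $\gamma$ have $(rn,\tau)$ in a fixed compact
set.

Put $v=rn$ and substitute $1/u=\tau+r^2s$. Then
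$\gamma g_u=(\tau v-r^2v^*,\,u(sv+v^*))$. The function
$\psi_1(\xi,\zeta,w)=w^{-2}\psi(\xi,\zeta/w,1/w)$ is again smooth with compact
support in $\RR^{2\times2}\times(\RR\setminus\{0\})$, and
\[
\int_\RR\psi(\gamma g_u,u)\dd u
=r^2\int_\RR\psi_1(\tau v-r^2v^*,\,sv+v^*,\,\tau+r^2s)\dd s .
\]
We compare the last integral with
$\phi(v,\tau)=\int_\RR\psi_1(\tau v,sv+v^*,\tau)\dd s$. Note that $v\perp v^*$ and
$|v^*|=1/|v|$. For small $r$, both integrands therefore vanish unless $|s|\ll1$,
$|\tau|\asymp1$ and $|v|\asymp1$, and in that range they differ by $O(r^2)$. Thus
$\phi\in C_c(\RR^2\times\RR)$ and
\[
S_M=r^2\sum_{\gamma\in\Gamma}\iota(\gamma)\,\e(\beta\cdot n)\,\phi(rn,\tau(\gamma))+O(r^2).
\]

The function $\phi$ is a uniform limit of finite sums of continuous products
$f(v)w(\tau)$ supported in a fixed compact set. By the count after \eqref{tau}, it
suffices to treat one such product. The sum is then $Z_r(f)$ of Lemma
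\ref{lem:cancel}, with the bounded function
\[
\chi(n)=\sum_{m:\,\det(m,n)=1}\iota(m,n)\,w(\tau(m,n)).
\]
For $\gamma_0\in\Gamma(2)$, the map $m\mapsto\gamma_0m$ matches the terms of
$\chi(n)$ with those of $\chi(\gamma_0n)$. It preserves $\iota$, and by \eqref{tau}
it changes $\tau$ by $O_{\gamma_0}(|n|^{-2})$. So $\chi(\gamma_0n)-\chi(n)\to0$ as
$|n|\to\infty$, and Lemma \ref{lem:cancel} gives $S_M\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dio}]
Let $\nu$ be the point mass at $\alpha$, which is admissible by Proposition
\ref{prop:dio}. As before, the error estimate follows from Lemma \ref{lem:duh} and
Proposition \ref{prop:err}, and the limits from Lemma \ref{lem:01} and Proposition
\ref{prop:two}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM}
Z.~Cheng, J.~L.~Lebowitz and P.~Major, On the number of lattice points between two
enlarged and randomly shifted copies of an oval, Probab. Theory Related Fields
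\textbf{100} (1994), 253--268.

\bibitem{EE}
D.~Eng and L.~Erd\H{o}s, The linear Boltzmann equation as the low density limit of a
random Schr\"odinger equation, Rev. Math. Phys. \textbf{17} (2005), 669--743.

\bibitem{Griffin}
J.~Griffin, Derivation of the linear Boltzmann equation from the damped quantum
Lorentz gas with a general scatterer configuration, arXiv:2201.08229.

\bibitem{GM}
J.~Griffin and J.~Marklof, Quantum transport in a low-density periodic potential:
homogenisation via homogeneous flows, Pure Appl. Anal. \textbf{1} (2019), 571--614;
theorem numbers refer to arXiv:1805.06860.

\bibitem{GM2}
J.~Griffin and J.~Marklof, Quantum transport in a crystal with short-range
interactions: the Boltzmann-Grad limit, arXiv:2012.15312.

\bibitem{GS}
M.~Gubinelli and V.~Sanjay, On the weak coupling limit of the periodic quantum
Lorentz gas, arXiv:2601.07453.

\bibitem{Katai}
I.~K\'atai, A remark on a theorem of H.~Daboussi, Acta Math. Hungar. \textbf{47}
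(1986), 223--225.

\bibitem{Kendall}
D.~G.~Kendall, On the number of lattice points inside a random oval, Quart. J. Math.
Oxford \textbf{19} (1948), 1--26.

\bibitem{M1}
J.~Marklof, Pair correlation densities of inhomogeneous quadratic forms, Ann. of
Math. \textbf{158} (2003), 419--471.

\bibitem{M2}
J.~Marklof, Pair correlation densities of inhomogeneous quadratic forms II, Duke
Math. J. \textbf{115} (2002), 409--434.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional
Analysis}, revised edition, Academic Press, 1980.

\bibitem{SV}
A.~Str\"ombergsson and P.~Vishe, An effective equidistribution result for
$\SL(2,\RR)\ltimes(\RR^2)^{\oplus k}$ and application to inhomogeneous quadratic
forms, J. Lond. Math. Soc. \textbf{102} (2020), 143--204.

\end{thebibliography}

\end{document}
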